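\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A helicoidal vertical patch]{A helicoidal vertical patch for the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mooney and Savin showed that an area-minimizing sequence of Lipschitz graphs, of dimension three and codimension two, can converge to an object with a three-dimensional interior patch that is vertical and not minimal. We give a simpler proof. The patch is written in closed form, as a helicoid over a hyperboloid, and the monotonicity of its minimal extension is read off from a single identity.
\end{abstract}
\maketitle

\section{Introduction}
When area is minimized among Lipschitz graphs of codimension one with prescribed boundary, the limit is a smooth graph inside the domain. Vertical pieces can form only over the boundary (see \cite{Giu}, Part II).

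Lawson and Osserman \cite{LO} discovered that in higher codimension the Dirichlet problem may have no Lipschitz solution, even on a ball. Minimizing sequences still have limits among the Cartesian currents of Giaquinta-Modica-Sou\v{c}ek \cite{GMS}, who asked whether these limits are minimal and whether their vertical parts have zero mass. Mooney and Savin \cite{MS2} answered both questions in the negative. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows.

\begin{thm}\label{main}
There exist bounded convex domains $\Omega_0 \subset\subset \Omega \subset \mathbb{R}^3$ with analytic boundaries, and a map $w = (w^1,\,w^2) \in C^{1,1}(\overline{\Omega};\,\mathbb{R}^2)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\partial_1w^1 \geq 0$ and $\{\partial_1w^1 = 0\} = \overline{\Omega_0}$. The map $w$ is analytic in $\Omega_0$ and in $\Omega \setminus \overline{\Omega_0}$. It solves the minimal surface system in $\Omega \setminus \overline{\Omega_0}$, and in no open subset of $\Omega_0$.
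\item Let
$$y(x) := (w^1(x),\,x_2,\,x_3), \quad \Sigma := y(\overline{\Omega_0}), \quad U := y(\Omega).$$
Then $\Sigma$ is a saddle-shaped embedded analytic disk with boundary, and $U$ is an open neighborhood of $\Sigma$. The formula
$$u(y(x)) := (x_1,\,w^2(x))$$
defines an analytic solution to the minimal surface system in $U \setminus \Sigma$, which jumps across $\Sigma$. Over each interior point of $\Sigma$ the graph of $w$ contains a line segment.
\item The graph of $w$ has strictly smaller area than the graph of any Lipschitz map $\psi: U \rightarrow \mathbb{R}^2$ with $\psi = u$ on $\partial U$.
\end{enumerate}
\end{thm}

Exchanging the $x_1$ and $w^1$ axes turns the graph of $w$ into the graph of $u$ together with a three-dimensional vertical patch over $\Sigma$. This object is the limit of a minimizing sequence of Lipschitz graphs over $U$, see Remark \ref{Sequence}.

The plan in \cite{MS2} is to solve the Euler-Lagrange system for area under the constraint $\partial_1w^1 \geq 0$, by attaching a minimal collar to a vertical patch, and then to calibrate the solution. We keep this plan. The convexity inequality (\ref{Conv}) and the calibration in Section \ref{Calibration} are also theirs, and we prove them again here. What changes is the construction of $w$, the longer part of their argument. It reduces to two short computations.

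The first concerns the vertical patch. In \cite{MS2} the patch is produced by the Cauchy-Kovalevskaya theorem, and its mean curvature is found by Taylor expansion of the induced metric. We use instead the graph of
\begin{equation}\label{Patch}
v^1 = \sqrt{1 + cx_2^2 - x_3^2}, \quad v^2 = \frac{x_1x_3}{v^1},
\end{equation}
for a constant $c$ slightly less than one. In polar coordinates its metric is diagonal, and the required equation holds for the same reason that the helicoid is minimal. Screw motions are a classical source of minimal submanifolds, see Barbosa-Dajczer-Jorge \cite{BDJ} and Choe-Hoppe \cite{CH}. An explicit inner piece, of a different kind, appears in the work of Mooney-Savin \cite{MS1} on the special Lagrangian equation.

The second concerns the inequality $\partial_1w^1 > 0$ in the collar, which degenerates along the curve where $e_1$ is tangent to $\partial\Omega_0$. In \cite{MS2} there is one argument off this curve, and another on it, where the system is differentiated and third derivatives are compared in an adapted frame. We divide the correction $w - v$ by the square of a defining function of $\Omega_0$. This gives one formula for $\partial_1w^1$, valid in the whole collar, from which the sign is evident. As a result we invoke Cauchy-Kovalevskaya only once, we never differentiate the system, and we do not need its reformulation through inner variations.

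Section \ref{Prelims} fixes notation and proves the convexity inequality. Section \ref{Vertical} treats the patch (\ref{Patch}). In Section \ref{Large} we attach the collar and prove Theorem \ref{main}.

\section{Preliminaries}\label{Prelims}

\subsection{Minimal Surface System}
We write points of $\mathbb{R}^5$ as $(x,\,z) \in \mathbb{R}^3 \times \mathbb{R}^2$, with $x = (x_1,\,x')$. Subscripts on functions denote derivatives, and repeated indices are summed. The area integrand is
$$F(M) := \sqrt{\det(I + M^TM)}, \quad M \in \mathbb{R}^{2 \times 3}.$$
If $g = I + Dw^TDw$ is the induced metric on the graph of a map $w$, then $F_{p^{\alpha}_i}(Dw) = \sqrt{\det g}\,g^{ij}w^{\alpha}_j$. The Euler-Lagrange operator of area is therefore
\begin{equation}\label{Op}
\mathcal{M}^{\alpha}(w) := \partial_i(F_{p^{\alpha}_i}(Dw)) = F_{p^{\alpha}_ip^{\beta}_j}(Dw)w^{\beta}_{ij} = F(Dw)\Delta_gw^{\alpha}.
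\end{equation}
The minimal surface system is $\mathcal{M}(w) = 0$. For smooth $w$ it says that the graph has zero mean curvature.

We use the Cauchy-Kovalevskaya theorem (see \cite{J}, Chapter 3) in the following form. Let $S \subset \mathbb{R}^3$ be a closed embedded analytic surface with normal $\nu$, and let $v$ be analytic near $S$. If the $2 \times 2$ matrix $F_{p^{\alpha}_ip^{\beta}_j}(Dv)\nu_i\nu_j$ is invertible on $S$, then $\mathcal{M}(\tilde{v}) = 0$ has an analytic solution near $S$ with $\tilde{v} = v$ and $D\tilde{v} = Dv$ on $S$. (The local solutions are unique, so they fit together.)

\subsection{Tangent Planes to the Area Integrand}
Let
$$L_N(M) := F(N) + DF(N) \cdot (M-N).$$
We claim that there is $\kappa > 0$ such that, if $|N| < \kappa$, then
\begin{equation}\label{Conv}
D^2F(N) > 0 \quad \text{and} \quad |L_N(M)| \leq F(M) \text{ for all } M.
\end{equation}
Indeed, $F(M)^2 = (1+\sigma_1^2)(1+\sigma_2^2)$, where $\sigma_i$ are the singular values of $M$. Hence $F(M) \geq \sqrt{1+|M|^2}$, and $DF(0) = 0$, $D^2F(0) = I$. Choose $R > 0$ such that $D^2F > 0$ on $\{|M| \leq R\}$. As $N \rightarrow 0$ we have $|L_N(M) - 1| \leq o(1)(1+|M|)$, uniformly in $M$. For $N$ small it follows that $|L_N| \leq \sqrt{1+|M|^2}$ on $\{|M| \geq R\}$, and that $L_N > 0$ on $\{|M| \leq R\}$. On the latter set $L_N \leq F$ by convexity, which proves (\ref{Conv}).

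\section{The vertical patch}\label{Vertical}
Fix $\epsilon \in (0,\,\kappa)$, and set
$$c := \frac{1}{1+\epsilon^2}, \quad p := (-\epsilon,\,0,\,0).$$
Let $v$ be the map (\ref{Patch}), which is analytic in $\{|x_3| < 1\}$. Clearly $v^1_1 \equiv 0$. On the $x_1$ axis the only nonzero entry of $Dv$ is $v^2_3 = x_1$, so $|Dv(p)| < \kappa$. We claim that
\begin{equation}\label{PatchEq}
\mathcal{M}(v) = (f,\,0), \quad \text{where } f(p) = 0 \text{ and } f_1(p) < 0.
\end{equation}

To see this, let $\rho(s) := \sqrt{1+cs^2}$ and parametrize the graph of $v$ by
$$x_1 + iz_2 = re^{it}, \quad z_1 + ix_3 = \rho(s)e^{it}, \quad x_2 = s, \qquad |t| < \pi/2.$$
The induced metric is
$$g = dr^2 + (1+\rho'^2)\,ds^2 + (r^2+\rho^2)\,dt^2.$$
With $J := \sqrt{(1+\rho'^2)(r^2+\rho^2)}$, its Laplacian is
$$\Delta_g\phi = \phi_{rr} + \frac{r\phi_r + \phi_{tt}}{r^2+\rho^2} + \frac{1}{J}\partial_s\left(\frac{J\phi_s}{1+\rho'^2}\right).$$
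This operator annihilates $v^2 = r\sin t$. We apply it to $v^1 = \rho(s)\cos t$ on the $x_1$ axis $\{s = t = 0\}$, where $\rho = 1$, $\rho' = 0$ and $\rho'' = c$. By (\ref{Op}) we get
$$f(x_1,\,0,\,0) = \sqrt{1+x_1^2}\left(c - \frac{1}{1+x_1^2}\right) = \frac{c\,(x_1^2 - \epsilon^2)}{\sqrt{1+x_1^2}},$$
and (\ref{PatchEq}) follows.

We now choose the piece of the graph that we will keep. For $\delta > 0$ let
$$h(x) := |x'|^2 - \int_{-\epsilon}^{x_1} f(\xi,\,x')\,d\xi - \delta,$$
so that
\begin{equation}\label{hEq}
\mathcal{M}(v) = (-h_1,\,0).
\end{equation}
Reflection in $x_2$ or in $x_3$ preserves $v^1$ and the induced metric, so $f$ is even in both variables. Thus
$$h(p) = -\delta, \quad \nabla h(p) = 0, \quad D^2h(p) = \operatorname{diag}(-f_1(p),\,2,\,2) > 0.$$
Fix a closed ball $B$ centered at $p$, independent of $\delta$, on which $D^2h > 0$ and $|Dv| < \kappa$. Then fix $\delta$ so small that $h > 0$ on $\partial B$. From now on we consider $h$ only on $B$, where $p$ is its only critical point. The domain
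$$\Omega_0 := \{h < 0\}$$
is uniformly convex and has analytic boundary.

\section{The example}\label{Large}

\subsection{The Minimal Collar}\label{Collar}
By (\ref{Conv}), the analytic matrix
$$A^{\alpha\beta} := F_{p^{\alpha}_ip^{\beta}_j}(Dv)h_ih_j$$
is positive definite near $\partial\Omega_0$. Cauchy-Kovalevskaya thus gives an analytic solution $\tilde{v}$ of $\mathcal{M}(\tilde{v}) = 0$ near $\partial\Omega_0$ that agrees with $v$ to first order on $\partial\Omega_0$. Since $\nabla h \neq 0$ there, an analytic function that vanishes on $\partial\Omega_0$ is divisible by $h$. We can therefore write
$$\tilde{v} = v + h^2\Phi, \quad \Phi \text{ analytic}.$$
On $\partial\Omega_0$ we have $D\tilde{v} = Dv$ and $\tilde{v}_{ij} = v_{ij} + 2h_ih_j\Phi$, so (\ref{Op}) and (\ref{hEq}) give
$$0 = \mathcal{M}(\tilde{v}) = (-h_1,\,0) + 2A\Phi \quad \text{on } \partial\Omega_0.$$
Solving for $\Phi^1$ and dividing by $h$ once more, we find that near $\partial\Omega_0$
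$$\Phi^1 = ah_1 + bh, \quad a := \tfrac{1}{2}(A^{-1})^{11} > 0, \quad b \text{ analytic}.$$
Since $v^1_1 \equiv 0$, it follows that
\begin{equation}\label{Key}
\tilde{v}^1_1 = \partial_1(ah^2h_1 + bh^3) = h\left[2ah_1^2 + ah_{11}h + (a_1+3b)hh_1 + b_1h^2\right].
\end{equation}
By Young's inequality, the sum of the last two terms in the bracket is at least $-ah_1^2 - Ch^2$. Both $a$ and $h_{11}$ are bounded below by a positive constant near $\partial\Omega_0$, so
$$\tilde{v}^1_1 \geq h^2(ah_{11} - Ch) > 0 \quad \text{for } h > 0 \text{ small}.$$

Choose $\tau > 0$ so small that $h > 2\tau$ on $\partial B$, that $\tilde{v}$ is defined with $|D\tilde{v}| < \kappa$ on $\{0 \leq h < 2\tau\}$, and that $\tilde{v}^1_1 > 0$ on $\{0 < h < 2\tau\}$. We let
$$\Omega := \{h < \tau\}, \quad w := \begin{cases} v & \text{in } \overline{\Omega_0}, \\ v + h^2\Phi & \text{in } \{0 < h < 2\tau\}. \end{cases}$$
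Then $\Omega$ is convex with analytic boundary, and $w$ is $C^{1,1}$ near $\overline{\Omega}$. In $\Omega_0$ we have $\mathcal{M}^1(w) = -h_1$, which vanishes on no open set because $h_{11} > 0$. This proves part (i) of Theorem \ref{main}.

Let $\mu$ be the nonnegative Lipschitz function on $\mathbb{R}^3$ that equals $-h$ in $\Omega_0$ and zero elsewhere. We record that, near $\overline{\Omega}$,
\begin{equation}\label{EL}
|Dw| < \kappa, \quad \mu w^1_1 = 0, \quad \mathcal{M}(w) = (\partial_1\mu,\,0).
\end{equation}
The last equation holds almost everywhere, and hence in the sense of distributions, since $DF(Dw)$ is Lipschitz.

\subsection{Exchanging the Axes}\label{Exchange}
Write the chords of $\Omega$ parallel to $e_1$ as $\{\xi_-(x') < x_1 < \xi_+(x')\}$. Along each of them $w^1$ is strictly increasing, except that it is constant on the interval (possibly empty) that lies in $\overline{\Omega_0}$. The map $y$ collapses these intervals and identifies no other points of $\overline{\Omega}$. In particular,
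$$U = \{(y_1,\,x') : w^1(\xi_-(x'),\,x') < y_1 < w^1(\xi_+(x'),\,x')\}$$
is an open set containing $\Sigma$, and $y(\partial\Omega) = \partial U$. Moreover, $y$ is an analytic diffeomorphism from $\overline{\Omega} \setminus \overline{\Omega_0}$ onto $\overline{U} \setminus \Sigma$, with Jacobian $w^1_1$.

Thus $u$ is well defined and analytic on $\overline{U} \setminus \Sigma$. It solves the minimal surface system, because its graph is congruent to that of $\tilde{v}$. At an interior point of $\Sigma$, the function $u^1$ jumps by the length of the collapsed interval. The graph of $w$ over this interval is a line segment, since $v$ is affine in $x_1$.

Finally, $\Sigma$ is the graph $\{y_1 = v^1(y')\}$ over the projection $D$ of $\overline{\Omega_0}$ to the $x'$ plane. It is therefore a piece of the one-sheeted hyperboloid $\{y_1^2 + y_3^2 = 1 + cy_2^2\}$. The convex set $D = \{\min_{x_1}h \leq 0\}$ has analytic boundary. Indeed, the implicit function theorem applied to $h_1 = 0$ shows that near $\partial D$ this minimum is analytic in $x'$, with gradient $\nabla_{x'}h \neq 0$. This proves part (ii).

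\subsection{Calibration}\label{Calibration}
We deduce part (iii) from (\ref{EL}), following \cite{MS2}. Let $dx := dx_1 \wedge dx_2 \wedge dx_3$, and let $V^{\alpha}$ be the vector field with components $F_{p^{\alpha}_i}(Dw)$. We use the forms
$$\omega := L_{Dw}(0)\,dx + dz_{\alpha} \wedge \iota_{V^{\alpha}}dx, \quad \eta := \mu\,dz_1 \wedge dx_2 \wedge dx_3,$$
whose coefficients depend only on $x$.

The vectors $(e_i,\,Me_i)$, $i = 1,\,2,\,3$, span a parallelepiped of volume $F(M)$, and $\omega$ takes the value $L_{Dw}(M)$ on them. Planes spanned by such vectors are dense among all $3$-planes, so (\ref{Conv}) shows that $|\omega| \leq 1$ on every unit $3$-plane. If $W(x) := (x,\,w(x))$, then taking $M = Dw$ and using $\mu w^1_1 = 0$ we get
$$W^*(\omega - \eta) = F(Dw)\,dx.$$
By (\ref{EL}) the fields $V^1 - \mu e_1$ and $V^2$ are divergence-free, which means that $\omega - \eta$ is closed. Its mollifications are smooth and closed, hence exact, on a convex neighborhood of $\overline{\Omega} \times \mathbb{R}^2$, and they converge uniformly. By Stokes' theorem, every Lipschitz map $X: \overline{\Omega} \rightarrow \overline{\Omega} \times \mathbb{R}^2$ with $X = W$ on $\partial\Omega$ satisfies
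\begin{equation}\label{Stokes}
\int_{\Omega} X^*(\omega - \eta) = \int_{\Omega} F(Dw)\,dx.
\end{equation}

Now let $\psi$ be a Lipschitz map on $U$ with $\psi = u$ on $\partial U$. We exchange the axes in its graph and parametrize the result over $\Omega$, by
$$\Psi(x) := \left(\psi^1(y(x)),\,x_2,\,x_3,\,w^1(x),\,\psi^2(y(x))\right).$$
Then $\Psi$ is Lipschitz and agrees with $W$ on $\partial\Omega$. Its area element and the form $\Psi^*\eta$ vanish in $\Omega_0$. Outside $\overline{\Omega_0}$ they are
$$F(D\psi(y(x)))\,w^1_1\,dx \quad \text{and} \quad \mu(\psi^1(y(x)),\,x')\,w^1_1\,dx,$$
respectively, and there $w^1_1\,dx = dy$.

Let $X$ be the composition of $\Psi$ with the nearest point projection onto the convex set $\overline{\Omega} \times \mathbb{R}^2$. The projection is $1$-Lipschitz, so it does not increase the area element. Also $X^*\eta = \Psi^*\eta$: the two maps agree where $\Psi \in \Omega \times \mathbb{R}^2$, and elsewhere both avoid the support of $\eta$. Using $|\omega| \leq 1$ and (\ref{Stokes}), we conclude that
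$$\int_U F(D\psi)\,dy \geq \int_{\Omega} X^*\omega = \int_{\Omega} F(Dw)\,dx + \int_U \mu(\psi^1(y),\,y')\,dy.$$

The last integrand is continuous and nonnegative. Along the segment $U \cap \{y' = 0\}$, the function $\psi^1$ passes from $\xi_-(0) < -\epsilon$ to $\xi_+(0) > -\epsilon$. At some point of $U$ the integrand therefore equals $\mu(p) = \delta > 0$. Hence the last integral is positive, and the proof of Theorem \ref{main} is complete. \qed

\begin{rem}\label{Sequence}
As observed in \cite{MS2}, the area of the graph of $w$ is the infimum of the areas in (iii). Take $\chi \in C^{\infty}_0(\Omega)$ equal to one near $\overline{\Omega_0}$, and consider $w + (\chi x_1/k,\,0)$. For $k$ large, the first component has positive $x_1$ derivative on $\overline{\Omega}$. After the exchange of axes, these maps become Lipschitz graphs over $U$ with the boundary data of $u$. They converge to $w$ in $C^1$, so their graphs converge as currents and their areas converge.
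\end{rem}

\begin{rem}
The form $\omega$ associated to a minimal graph has since been studied by Tsai and Wang \cite{TW}. They give explicit conditions on the singular values of $Dw$ under which it is a calibration. For our purposes the elementary inequality (\ref{Conv}) is enough.
\end{rem}

\end{document}
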